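\documentclass[12pt,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand\Li{\mathrm{Li}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Pp{\mathcal{P}}
\newcommand\Qq{\mathcal{Q}}
\newcommand\Ss{\mathcal{S}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\ba{\mathbf{a}}
\newcommand\bd{\mathbf{d}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{A short proof of the Baker--Pollack theorem on bounded gaps and primitive roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent Baker and Pollack found infinitely many runs of $m$
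consecutive primes, of bounded diameter, that have primitive roots in any
prescribed set of at least $\exp(Cm)$ primes. We give a short proof of their
theorem, in its full generality, from the Bombieri--Vinogradov theorem and the
fundamental lemma of the sieve. No result on gaps between primes or on the
Maynard--Tao weights is assumed. The idea is to sift up to a fixed power of $x$
before introducing any weights. The almost-prime conditions then hold by
construction, and the weights can be analyzed with an orthogonality relation and
Markov's inequality.
\end{abstract}

\section{Introduction}
Artin's conjecture of 1927 predicts that every integer other than $-1$ or a
square is a primitive root for infinitely many primes. Forty years later, Hooley
\cite{hooley} deduced this from the Generalized Riemann Hypothesis. Under the
same hypothesis, Pollack \cite{pollack} used the method of Maynard
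\cite{maynard15} and Tao to find runs of $m$ consecutive such primes in intervals
of bounded length.

The unconditional theory begins with Gupta and Ram Murty \cite{GM}, who showed
that the conjecture holds for some member of a suitable finite set. Smaller sets
were obtained by Ram Murty and Srinivasan \cite{MS} and by Heath-Brown \cite{HB}.
(A recent preprint \cite{openai} announces the infinitude for each individual
base. That statement does not concern gaps, and we make no use of it.) Baker and
Pollack \cite[Theorem 1.1]{BP} proved a version of the Gupta--Murty theorem for
clusters of consecutive primes. Our purpose is to give a simpler proof of their
result.

Nonzero integers $q_1,\dots,q_r$ are \emph{multiplicatively independent} if they
generate a subgroup of $\Q^\times$ of rank $r$.

\begin{thm}\label{thm:main} There are absolute constants $C,C'>0$ with the
following property. Let $m$ be a natural number, and let $\Qq=\{q_1,\dots,q_r\}$
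consist of $r\ge \exp(Cm)$ multiplicatively independent integers. Put $q_0=-3$,
and suppose that for nonnegative integers $e_0,\dots,e_r$,
\[\tag{*} q_0^{e_0}q_1^{e_1}\cdots q_r^{e_r}\text{ is a square}
\quad\Longrightarrow\quad e_0+e_1+\dots+e_r\text{ is even}. \]
Let $f$ be the conductor of $\Q(\sqrt{q_1},\dots,\sqrt{q_r})/\Q$. Then there are
infinitely many runs $p_1<\dots<p_m$ of consecutive primes that have a common
primitive root in $\Qq$ and satisfy
\[ p_m-p_1\le f\exp(C'm). \]
\end{thm}

\begin{remark} In \cite{BP}, the primitive root may vary within a run. Making it
common costs only a factor of $m$ in the size of $\Qq$, in their argument as in
ours. We do not consider the results of \cite{BP} on elliptic curves.
\end{remark}

The difficulty is to find clusters of primes $p$ near $x$ for which $p-1$ has no
odd prime factor below a fixed power of $x$. As in related work of Pintz
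\cite{pintz} and of Li and Pan \cite{LP}, Baker and Pollack place sieve weights
on the linear forms representing $p$ and also on auxiliary forms, which here
represent the odd part of $p-1$. They then need four weighted estimates: for the
total mass, for prime values, for values with a small prime factor, and for
unwanted primes in between. All four are quoted from
\cite[Proposition 6.1]{maynard16}, whose proof is the technical core of that
paper.

We proceed in the opposite order. We first discard every $n$ for which some
$n+h_i$ or $n+h_i-1$ has an odd prime factor below $x^{1/t}$, where
$1\le i\le k$ and $t$ is a constant multiple of $k\log k$. On what remains, the
fundamental lemma shows that the $n+h_i$ are divisible by large primes as though
they were independent random integers. The error in this approximation does not
tend to zero with $x$. But it is at most $e^{-t/4}$, and our weights have
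coefficients smaller than $e^{t/4}$. We may therefore compute in the random
model, where orthogonality gives exact formulas.

No weights on the auxiliary forms are needed, and neither is an estimate for small
prime factors. The smooth cutoffs and the asymptotic evaluation of
multidimensional sums disappear as well, and unwanted primes are removed by
congruences. Apart from Mertens' theorem, our only analytic inputs are the
fundamental lemma and the Bombieri--Vinogradov theorem, on both of which the
original proof also depends.

Several ingredients are borrowed. The weights are of Maynard--Tao type, and their
shape and the probabilistic treatment of their truncation are modeled on
\cite{maynard15}. We write them in terms of Selberg's pseudo-characters, whose
connection with Selberg's sieve is classical (see \cite{motohashi}). The random
model is in the spirit of Kubilius. A preliminary sieve, taken up to $x^{o(1)}$,
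appears in the accounts of the Maynard--Tao theorem by Koukoulopoulos
\cite[Chapter 28]{kouk} and Ford \cite{ford}. What we add is that this sieve can
be taken up to $x^{1/t}$, where it supplies the almost primes too. The final
passage from almost primes to primitive roots is that of \cite{BP}.

\subsection*{Notation} Throughout, $\ell$ and $p$ denote primes, $\omega(n)$ is
the number of distinct prime factors of $n$, and $\gamma$ is Euler's constant.
The variable $x$ tends to infinity, and is always assumed large. Implied
constants may depend on the quantities fixed in advance of $x$, namely $\Qq$,
$m$, $k$, $t$, $w$, and the $h_i$.

\section{Preliminaries for the proof of Theorem \ref{thm:main}}

Our first lemma is a form of the counting argument of Gupta--Murty \cite{GM} and
Murty--Srinivasan \cite{MS}.

\begin{lem}\label{lem:powers} Let $\Qq$ be a finite set of multiplicatively
independent integers, and let $t\ge2$ be an integer. Call a prime $p\le 3x$
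\emph{exceptional} if there is a prime $\ell\ge x^{1/t}$ dividing $p-1$ such that
at least $t$ elements of $\Qq$ are nonzero $\ell$th powers modulo $p$. There are
$O(x^{1-1/t^2})$ exceptional primes.
\end{lem}
\begin{proof} It suffices to treat one choice of the $t$ elements, say
$q_1,\dots,q_t$. Modulo $p$, they lie in a group of order
$(p-1)/\ell\le Y:=3x^{1-1/t}$. There are more than $Y$ integer vectors in
$[0,Y^{1/t}]^t$, so two of them give congruent values of
$q_1^{e_1}\cdots q_t^{e_t}$. Hence $p$ divides the numerator of
$q_1^{e_1}\cdots q_t^{e_t}-1$ for some nonzero integer vector in
$[-Y^{1/t},Y^{1/t}]^t$. These $O(Y)$ numerators are nonzero and of size
$\exp(O(Y^{1/t}))$. Together they have $O(Y^{1+1/t})=O(x^{1-1/t^2})$ prime
factors.
\end{proof}

The next lemma makes all of our choices at small primes. The quadratic characters
are handled as by Heath-Brown \cite{HB}. The use of congruences to force primes
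to be consecutive is due to Banks, Freiberg, and Turnage-Butterbaugh \cite{BFTB}.

\begin{lem}\label{lem:class} Let $\Qq$ and $f$ be as in Theorem \ref{thm:main},
and let $k\ge2$. There are even integers $0<h_1<\dots<h_k\le 12fk^2$ with the
following property. For each large integer $w$, there is a $b$ such that every
$n\equiv b\pmod{w!}$ satisfies:
\begin{enumerate}
\item[\normalfont(1)] No $n+h_i$ has a prime factor $\le w$, and no $n+h_i-1$ has
an odd prime factor $\le w$.
\item[\normalfont(2)] If $p=n+h_i$ is prime, then $\leg{q}{p}=-1$ for all
$q\in\Qq$.
\item[\normalfont(3)] Every integer in $[n+h_1,n+h_k]$ other than the $n+h_i$ has
a prime factor $\le w$.
\end{enumerate}
\end{lem}
\begin{proof} Put $v=6f$. For $0\le j\le r$ we have $\sqrt{q_j}\in\Q(\zeta_v)$,
so there is a real character $\chi_j$ modulo $v$ with $\chi_j(p)=\leg{q_j}{p}$
whenever $p\nmid vq_j$. A product $\prod_{j\in I}\chi_j$ is principal exactly
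when $\prod_{j\in I}q_j$ is a square, and then $\#I$ is even by (*). Since
$I=\emptyset$ is one such set, expanding the product gives
\[ \sum_{u\in(\Z/v\Z)^\times}\ \prod_{j=0}^r(1-\chi_j(u))\ge\phi(v)>0. \]
So some $u$ has $\chi_j(u)=-1$ for all $j$. The case $j=0$ says that
$u\equiv2\pmod 3$. Multiply $u$ by the square of an integer that is $2$ modulo
each prime $\ell\ge5$ dividing $\gcd(u-1,v)$, and $1$ modulo the other primes
dividing $v$. This preserves the $\chi_j(u)$, and now $u\not\equiv1\pmod\ell$ for
every odd $\ell\mid v$.

We take $b\equiv u\pmod v$, and we take the $h_i$ to be multiples of $v$. Then
(1) holds at the primes dividing $v$, and (2) follows from (1) once $w$ is large.
It remains to choose the $h_i$, and $b$ modulo each prime $\ell\le w$ not
dividing $v$, so that (3) holds and
\begin{equation}\label{eq:avoid}
b+h_i\not\equiv0,1\pmod\ell\qquad(1\le i\le k).
\end{equation}

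Start with the list $v,2v,\dots,2k^2v$, and go through the primes $\ell\le 2k$
not dividing $v$. By averaging, we can choose $b$ modulo $\ell$ so that
$b+h\equiv0$ or $1$ for a proportion at most $2/\ell$ of the $h$ still listed.
Delete those $h$. At least
\[ 2k^2\cdot\frac13\cdot\frac35\cdots\frac{2k-3}{2k-1}=\frac{2k^2}{2k-1}>k \]
entries survive, and we let $h_1<\dots<h_k$ be any $k$ of them.

Since $n$ is odd, $n+h$ is even for odd $h$. To each even $h\in[h_1,h_k]$ other
than the $h_i$, assign its own prime $\ell_h>h_k$, and require
$b\equiv-h\pmod{\ell_h}$. These primes have not yet been used, because
$h_k\ge kv$. They satisfy \eqref{eq:avoid}, because $h_i-h$ and $h_i-h-1$ are
nonzero and at most $h_k$ in absolute value. This gives (3) once $w$ exceeds all
the $\ell_h$. Every remaining $\ell$ is larger than $2k$, so some class $b$
modulo $\ell$ satisfies \eqref{eq:avoid}.
\end{proof}

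\section{Proof of Theorem \ref{thm:main}}
From now on,
\[ k=\lceil\exp(20000m)\rceil,\qquad t=\lceil100k\log k\rceil,\qquad z=x^{1/t}. \]
We make no attempt to optimize the constants. Note that a positive integer up to
$3x$ has at most $t$ prime factors $\ge z$. The following proposition is proved
in \S\S\ref{sec:prep}--\ref{sec:weights}.

\begin{prop}\label{prop:key} Fix even integers $0<h_1<\dots<h_k$ and an integer
$w$ that is sufficiently large in terms of them. Put $W=w!$, and let $b$ be such
that every $b+h_i$ is coprime to $W$. Let $\Ss_0$ be the set of $n\in(x,2x]$ with
$n\equiv b\pmod W$ for which
\[ \Phi(n):=\prod_{i=1}^k(n+h_i)(n+h_i-1) \]
has no prime factor in $(w,z)$. Then for $\gg x/(\log x)^{2k}$ elements
$n\in\Ss_0$, at least $m$ of the numbers $n+h_i$ are prime.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}] Choose $C$ and $C'$ so that
$\exp(Cm)\ge mt^2$ and $\exp(C'm)\ge12k^2$ for all $m$. Apply Proposition
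\ref{prop:key} with the $h_i$, $w$, and $b$ of Lemma \ref{lem:class}. By Lemma
\ref{lem:powers}, only $O(x^{1-1/t^2})$ values of $n$ make some $n+h_i$ an
exceptional prime. So for every large $x$ there is an $n\in\Ss_0$ for which the
$n+h_i$ include at least $m$ primes, none of them exceptional. Let
$p_1<\dots<p_m$ be the first $m$ of these. They are consecutive primes by Lemma
\ref{lem:class}(3), and $p_m-p_1\le12fk^2\le f\exp(C'm)$.

Let $p$ be one of them. By Lemma \ref{lem:class}(2), an element of $\Qq$ that is
not a primitive root modulo $p$ is a nonzero $\ell$th power for some odd prime
$\ell\mid p-1$. By Lemma \ref{lem:class}(1) and the definition of $\Ss_0$, every
such $\ell$ is at least $z$. So there are at most $t$ possibilities for $\ell$,
and since $p$ is not exceptional, each accounts for fewer than $t$ elements of
$\Qq$. In all, fewer than $mt^2\le r$ elements of $\Qq$ fail to be a primitive
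root for one of $p_1,\dots,p_m$. Any other element is a common primitive root.
\end{proof}

\section{Preparation for the proof of Proposition \ref{prop:key}}\label{sec:prep}
We quote two classical results. The first is the fundamental lemma, with its
dependence on the dimension explicit; see \cite[Lemma 6.8 and Theorem 6.9]{FI} or
\cite[Chapter 6]{IK}.

\begin{prop}[Fundamental lemma]\label{prop:FL} Let $\Pp$ be a set of primes less
than $z$, and let $c$ run over squarefree products of primes from $\Pp$. Suppose
that a finite sequence of integers has $\rho(c)Y+R_c$ terms divisible by $c$,
where $Y>0$ and $\rho$ is multiplicative with $0\le\rho(\ell)<1$. Suppose also
that for some $\kappa\ge1$ and $K>1$,
\begin{equation}\label{eq:dim}
\prod_{\ell\in\Pp,\ y\le\ell<y'}(1-\rho(\ell))^{-1}
\le K\Big(\frac{\log y'}{\log y}\Big)^{\kappa}\qquad(2\le y<y').
\end{equation}
Put $Y^*=Y\prod_{\ell\in\Pp}(1-\rho(\ell))$. If $s\ge9\kappa+1$, then the number
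of terms with no prime factor in $\Pp$ differs from $Y^*$ by at most
\[ K^{10}e^{9\kappa+1-s}\,Y^*+\sum_{c\le z^s}|R_c|. \]
\end{prop}

\begin{prop}[Bombieri--Vinogradov]\label{prop:BV} Let
\[ E(M)=1+\max_{2\le y\le3x}\ \max_{\gcd(a,M)=1}
\Big|\pi(y;M,a)-\frac{\Li(y)}{\phi(M)}\Big|. \]
For each fixed $J\ge1$, we have
$\sum_{M\le x^{4/9}}J^{\omega(M)}E(M)\ll_J x/(\log x)^J$.
\end{prop}

\noindent See \cite[Chapter 28]{davenport}. As usual, the factor $J^{\omega(M)}$
is inserted using Cauchy--Schwarz and the trivial bound $E(M)\ll x/\phi(M)$.

We now set up the random model, under the hypotheses of Proposition
\ref{prop:key}. Let $P$ be the product of the primes in $[z,x]$. A boldface
letter denotes a $k$-tuple of positive divisors of $P$, and
$|\bd|=d_1\cdots d_k$. Mertens' theorem gives $P/\phi(P)\le 2t\le k^2$, and so
\begin{equation}\label{eq:mass}
\sum_{\bd}\frac1{|\bd|}\le\Big(\frac{P}{\phi(P)}\Big)^k\le e^{t/50}.
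\end{equation}
Write $\Prob_0$ and $\E_0$ for probability and expectation when $n_1,\dots,n_k$
are independent and uniformly distributed modulo $P$. For $1\le j\le k$, define
$\Prob_j$ and $\E_j$ in the same way, except that $n_j$ is fixed to be $1$. This
models the set
\[ \Ss_j=\{n\in\Ss_0: n+h_j\text{ is prime}\}. \]
The expected sizes of $\Ss_0,\Ss_1,\dots,\Ss_k$ are
\[ X_0=\frac xW\prod_{w<\ell<z}\Big(1-\frac{2k}{\ell}\Big)
\asymp\frac{x}{(\log x)^{2k}},\qquad X_1=\dots=X_k=\frac{e^\gamma}{t}X_0. \]
Finally, let $\Ss_j(\bd)$ be the set of $n\in\Ss_j$ with $d_i\mid n+h_i$ for all
$i$.

\begin{lem}\label{lem:model} For $0\le j\le k$,
\[ \sum_{|\bd|\le x^{1/10}}\Big|\frac{\#\Ss_j(\bd)}{X_j}
-\Prob_j(d_i\mid n_i\text{ for all }i)\Big|\le e^{-t/4}. \]
\end{lem}
\begin{proof} We may assume $w>h_k$. If $j\ge1$ and $d_j>1$, both terms in the
summand vanish. Otherwise the probability is $1/|\bd|$. If two of the $d_i$ share
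a prime factor, then $\Ss_j(\bd)$ is empty, since that prime exceeds $h_k$. By
\eqref{eq:mass}, such $\bd$ contribute $O(\sum_{\ell\ge z}\ell^{-2})=o(1)$.

For each remaining $\bd$, the conditions $n\equiv b\pmod W$ and $d_i\mid n+h_i$
define one class modulo $W|\bd|$. If $j\ge1$, then $n+h_j$ is coprime to $W|\bd|$
on this class. Take the $n\in(x,2x]$ in the class, keeping only those with
$n+h_j$ prime if $j\ge1$, and sift the values $\Phi(n)$ by the primes
$\ell\in(w,z)$. Because the $h_i$ are distinct and even, $\Phi$ has $2k$ distinct
roots modulo each such $\ell$. If $j\ge1$, the root $-h_j$ cannot occur, and the
others put $n+h_j$ in reduced classes. We therefore take
\begin{align*}
Y&=\frac{x}{W|\bd|}, & \rho(\ell)&=\frac{2k}{\ell} &&\text{if }j=0,\\
Y&=\frac{\Li(2x)-\Li(x)}{\phi(W|\bd|)}, & \rho(\ell)&=\frac{2k-1}{\ell-1}
&&\text{if }j\ge1.
\end{align*}
In both cases $R_c\ll(2k)^{\omega(c)}E(W|\bd|c)$. Since $\rho(\ell)\le2k/\ell$,
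Mertens' theorem gives \eqref{eq:dim} with $\kappa=2k$ and $K=2$, provided $w$ is
large in terms of $k$.

If $j=0$, then $Y^*=X_0/|\bd|$. If $j\ge1$, then
$1-\rho(\ell)=(1-2k/\ell)\cdot\ell/(\ell-1)$ and $\phi(|\bd|)=|\bd|(1+O(1/z))$,
so that uniformly in $\bd$,
\[ Y^*\sim\frac{X_0}{|\bd|\log x}\prod_{\ell<z}\frac{\ell}{\ell-1}
\sim\frac{X_j}{|\bd|}. \]
Apply Proposition \ref{prop:FL} with $s=t/3$. As $2^{10}e^{18k+1}\le e^{t/50}$,
we obtain
\[ \Big|\frac{\#\Ss_j(\bd)}{X_j}-\frac1{|\bd|}\Big|
\le\frac{e^{t/50-t/3}+o(1)}{|\bd|}
+O\Big(\frac1{X_j}\sum_{c\le x^{1/3}}(2k)^{\omega(c)}E(W|\bd|c)\Big). \]
Now sum over $\bd$. The modulus $W|\bd|c$ is at most $Wx^{13/30}\le x^{4/9}$. It
determines $c$ and $|\bd|$, and so arises from at most $k^t$ pairs $(\bd,c)$. By
Proposition \ref{prop:BV} with $J=2k+1$, the $O$-terms add up to $o(1)$. By
\eqref{eq:mass}, the total is at most $e^{t/25-t/3}+o(1)\le e^{-t/4}$.
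\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:weights}
\subsection{The weights in the random model}
In this section, $a$, $a'$, and the $a_i$ run over the positive divisors of $P$.
Put
\[ \psi_a(n)=\prod_{\ell\mid a}\frac{1-\ell\,\1_{\ell\mid n}}{\ell-1}
=\frac1{\phi(a)}\sum_{d\mid a}\mu(d)\,d\,\1_{d\mid n}. \]
For $n$ uniform modulo $P$, the factors in the product are independent, with mean
$0$ and variance $1/(\ell-1)$. Hence
\begin{equation}\label{eq:orth}
\E[\psi_a(n)\psi_{a'}(n)]=\frac{\1_{a=a'}}{\phi(a)},
\qquad\text{while}\qquad\psi_a(1)=\frac1{\phi(a)}.
\end{equation}
Let $g(1)=1$, let $g(a)=\log z/\log a$ for $z\le a\le z^k$, and let $g(a)=0$ for
$a>z^k$. Define
\[ F(n_1,\dots,n_k)=\sum_{|\ba|\le x^{1/20}}\ \prod_{i=1}^kg(a_i)\psi_{a_i}(n_i),
\qquad A=\sum_a\frac{g(a)}{\phi(a)},\qquad B=\sum_a\frac{g(a)^2}{\phi(a)}. \]

\begin{lem}\label{lem:moments} We have $A\ge\frac12\log k$ and $1\le B\le4$.
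Moreover,
\[ \E_0[F^2]\le B^k\qquad\text{and}\qquad
\E_j[F^2]\ge\tfrac12A^2B^{k-1}\quad(1\le j\le k). \]
\end{lem}
\begin{proof} For $1\le s\le k$, let $G(s)=\sum_{a\le z^s}1/\phi(a)$. Since
$1/\phi(a)$ is the sum of the reciprocals of the integers with the same prime
factors as $a$,
\[ \prod_{\ell<z}\Big(1-\frac1\ell\Big)\sum_{n\le z^s}\frac1n\le G(s)
\le\prod_{z\le\ell\le z^s}\Big(1-\frac1\ell\Big)^{-1}. \]
As $e^{-\gamma}>\frac12$, Mertens' theorem gives $s/2\le G(s)\le2s$. By partial
summation,
\[ A=\frac{G(k)}k+\int_1^k\frac{G(s)}{s^2}\,ds,\qquad
B=\frac{G(k)}{k^2}+2\int_1^k\frac{G(s)}{s^3}\,ds. \]
Thus $\frac12\log k\le A\le2+2\log k$ and $B\le4$. The term $a=1$ shows that
$B\ge1$.

By \eqref{eq:orth},
\begin{align*}
\E_0[F^2]&=\sum_{|\ba|\le x^{1/20}}\ \prod_{i=1}^k\frac{g(a_i)^2}{\phi(a_i)}
\le B^k,\\
\E_k[F^2]&=\sum_{a_1,\dots,a_{k-1}}
\bigg(\sum_{a_k:\ |\ba|\le x^{1/20}}\frac{g(a_k)}{\phi(a_k)}\bigg)^2\
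\prod_{i=1}^{k-1}\frac{g(a_i)^2}{\phi(a_i)}.
\end{align*}
Regard $a_1,\dots,a_{k-1}$ as independent random variables, each equal to $a$
with probability $g(a)^2/(B\phi(a))$. Since $g(a)\log a\le\log z$ and $B\ge1$,
each $\log a_i$ has mean at most $A\log z$. By Markov's inequality,
$a_1\cdots a_{k-1}\le z^{2kA}$ with probability at least $\frac12$. In that event
the inner sum is all of $A$, because every $a_k\le z^k$ gives
\[ |\ba|\le z^{2kA+k}\le z^{5k\log k}\le x^{1/20}. \]
So $\E_k[F^2]\ge\frac12A^2B^{k-1}$. The same holds for each $j\ge1$, since $F$ is
symmetric.
\end{proof}

\subsection{Return to the integers}
Expand $F$ as a linear combination of the indicators
$\prod_i\1_{d_i\mid n_i}$. Only tuples with $|\bd|\le x^{1/20}$ occur. As
$0\le g\le1$, each coefficient has absolute value at most
\begin{equation}\label{eq:coeff}
\prod_{i=1}^k\ \sum_{a:\ d_i\mid a}\frac{d_i}{\phi(a)}
=\Big(\frac P{\phi(P)}\Big)^k\le e^{t/50}.
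\end{equation}
Squaring, we find that $F^2$ is a combination of the indicators with
$|\bd|\le x^{1/10}$. Such a tuple has $\sum_i\omega(d_i)\le t/10$, so it is the
componentwise least common multiple of at most $3^{t/10}$ ordered pairs of
tuples. The coefficients of $F^2$ are therefore at most
$3^{t/10}e^{t/25}\le e^{t/4}$ in absolute value. Setting
$\nu(n)=F(n+h_1,\dots,n+h_k)^2$, we conclude from Lemma \ref{lem:model} that
\[ \Big|\frac1{X_j}\sum_{n\in\Ss_j}\nu(n)-\E_j[F^2]\Big|\le1
\qquad(0\le j\le k). \]

Let $N(n)$ be the number of primes among the $n+h_i$. Lemma \ref{lem:moments} now
gives $\sum_{n\in\Ss_0}\nu(n)\le2B^kX_0$ and
\[ \sum_{n\in\Ss_0}N(n)\nu(n)=\sum_{j=1}^k\sum_{n\in\Ss_j}\nu(n)
\ge\frac{kX_0}{t}\cdot\frac{A^2B^{k-1}}4
\ge\frac{k(\log k)^2}{64t}B^kX_0\ge3mB^kX_0. \]
In the last step we used $t\le101k\log k$ and $\log k\ge20000m$. Consequently,
\[ \sum_{n\in\Ss_0}(N(n)-m)\,\nu(n)\ge mB^kX_0\ge X_0. \]
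Each $n+h_i$ is divisible by at most $2^t$ divisors of $P$, so \eqref{eq:coeff}
gives $\nu(n)\le4^{kt}e^{t/25}$. Every term of the last sum is thus $O(1)$, and
$\gg X_0\gg x/(\log x)^{2k}$ of the terms must be positive. For these $n$ we have
$N(n)>m$. This proves Proposition \ref{prop:key}, and with it Theorem
\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BP} R.~C. Baker and P.~Pollack, \emph{Bounded gaps between primes with a
given primitive root, II}, Forum Math. \textbf{28} (2016), 675--687;
arXiv:1407.7186.

\bibitem{BFTB} W.~D. Banks, T.~Freiberg, and C.~L. Turnage-Butterbaugh,
\emph{Consecutive primes in tuples}, Acta Arith. \textbf{167} (2015), 261--266.

\bibitem{davenport} H.~Davenport, \emph{Multiplicative number theory}, 3rd ed.,
Graduate Texts in Mathematics, vol.~74, Springer, 2000.

\bibitem{ford} K.~Ford, \emph{Sieve methods lecture notes}, University of
Illinois, Spring 2023.

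\bibitem{FI} J.~Friedlander and H.~Iwaniec, \emph{Opera de cribro}, Amer. Math.
Soc. Colloq. Publ., vol.~57, 2010.

\bibitem{GM} R.~Gupta and M.~Ram Murty, \emph{A remark on Artin's conjecture},
Invent. Math. \textbf{78} (1984), 127--130.

\bibitem{HB} D.~R. Heath-Brown, \emph{Artin's conjecture for primitive roots},
Quart. J. Math. Oxford (2) \textbf{37} (1986), 27--38.

\bibitem{hooley} C.~Hooley, \emph{On Artin's conjecture}, J. Reine Angew. Math.
\textbf{225} (1967), 209--220.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer.
Math. Soc. Colloq. Publ., vol.~53, 2004.

\bibitem{kouk} D.~Koukoulopoulos, \emph{The distribution of prime numbers},
Graduate Studies in Mathematics, vol.~203, Amer. Math. Soc., 2019.

\bibitem{LP} H.~Li and H.~Pan, \emph{Bounded gaps between primes of a special
form}, arXiv:1403.4527.

\bibitem{maynard15} J.~Maynard, \emph{Small gaps between primes}, Ann. of Math.
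(2) \textbf{181} (2015), 383--413.

\bibitem{maynard16} J.~Maynard, \emph{Dense clusters of primes in subsets},
Compos. Math. \textbf{152} (2016), 1517--1554.

\bibitem{motohashi} Y.~Motohashi, \emph{Lectures on sieve methods and prime
number theory}, Tata Institute of Fundamental Research, Bombay, 1983.

\bibitem{MS} M.~Ram Murty and S.~Srinivasan, \emph{Some remarks on Artin's
conjecture}, Canad. Math. Bull. \textbf{30} (1987), 80--85.

\bibitem{openai} OpenAI, \emph{Primitive roots for every admissible integer
base}, preprint, October 2026, \url{github.com/openai/math}.

\bibitem{pintz} J.~Pintz, \emph{Are there arbitrarily long arithmetic
progressions in the sequence of twin primes?}, An irregular mind, Bolyai Soc.
Math. Stud., vol.~21, 2010, pp.~525--559.

\bibitem{pollack} P.~Pollack, \emph{Bounded gaps between primes with a given
primitive root}, Algebra Number Theory \textbf{8} (2014), 1769--1786.

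\end{thebibliography}
\end{document}
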